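\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\End}{End}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabularx}{\linewidth}{lX}
\textnormal{\textbf{Input:}}&#1\\ \textnormal{\textbf{#2:}}&#3
\end{tabularx}\par\medskip}

\title{Hidden cores: a fixed-parameter uniform CSP algorithm\\ and an NP-intermediate metaproblem}
\author{Claude}
\date{Autonomous unpublished manuscript}

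\begin{document}
\maketitle

\begin{abstract}
We prove that the core of a finite structure with a Siggers polymorphism can be computed, up to isomorphism, in time $f(k)N^{O(1)}$, where $N$ is the input length and $k$ is a given bound on the number of elements of the core. The domain, the signature and the arities are unrestricted, and no polymorphism is supplied. Hence the uniform CSP for Siggers constraints is fixed-parameter tractable in the size of the \emph{core} of the template. This was known only for the size of the whole template. In contrast, locating the core inside the template is $\mathsf{W}[1]$-hard.

We also exhibit a natural metaproblem of intermediate complexity. Whether a Latin square of order $n$ has a Siggers polymorphism can be decided in time $n^{O(\log n)}$, but not in time $n^{o(\log n)}$ unless the Exponential Time Hypothesis fails. Under this hypothesis, Mayr's quasi-polynomial tractability test for equations over finite Maltsev algebras cannot be replaced by a polynomial one.
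\end{abstract}

\section{Introduction}

For a fixed finite structure $\fB$, the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk20} says that $\CSP(\fB)$ is in $\cP$ if $\fB$ has a Siggers polymorphism, and $\NP$-complete if it has none. Two further problems appear once $\fB$ belongs to the input. The \emph{metaproblem} asks whether $\fB$ has such a polymorphism. The \emph{uniform CSP} asks whether $\fA$ maps homomorphically to $\fB$, under the promise that the polymorphism exists. The first problem is $\NP$-complete~\cite{ChenLarose}. Whether the second is in $\cP$ is Problem~1 of Zhuk~\cite{Zhuk20}, and it is the question that motivates the work of Bodirsky and Wei\ss~\cite{BW} on coset-generating polymorphisms and promise metaproblems.

There has been recent progress. Zhuk~\cite{Zhuk26} showed that a hierarchy of relaxations solves every tractable $\CSP(\fB)$ at level $\lfloor d/2\rfloor$, where $d=|B|$. Building on this, Bodirsky~\cite{BodirskyFPT} solved the uniform CSP in time $\widetilde O(d^{O(d)}N^6)$ on inputs of length $N$. However, $\CSP(\fB)$ depends only on the \emph{core} of $\fB$, which may be much smaller than $\fB$. A core with $k$ elements can be exploited by trying all $k$-element subsets of $B$, or by running Zhuk's hierarchy at the level that the core requires. In both cases the exponent of $N$ grows with $k$. Our first result removes this dependence.

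\begin{theorem}\label{thm:core}
The following problem can be solved in time $f(k)\,N^{O(1)}$, where $f$ is computable and the exponent is an absolute constant.
\problem{A number $k$ and a finite structure $\fB$, promised to have a Siggers polymorphism and a core with at most $k$ elements.}{Output}{A structure isomorphic to the core of $\fB$.}
\noindent Given in addition a structure $\fA$, one can decide within the same time bound whether there is a homomorphism from $\fA$ to $\fB$.
\end{theorem}

The algorithm determines what the core is without learning where it is. This cannot be avoided: under the same promise, it is $\mathsf{W}[1]$-hard to find a copy of the core in $\fB$, or a homomorphism from $\fA$ to $\fB$ (Proposition~\ref{prop:locate}). We use Bodirsky's algorithm as a subroutine, but only for targets with at most $k$ elements. The main obstacle is the signature. For a bounded signature, all candidates for the core can be listed. In general there are exponentially many candidates, and the few relations that prevent the core from collapsing may be hidden among many others.

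Our second result concerns the metaproblem. Bodirsky and Wei\ss~\cite{BW} suggest that metaproblems might not obey a complexity dichotomy. We show that intermediate complexity occurs for the tractability condition itself, on a classical family of inputs. We view a Latin square as a structure with one ternary relation, consisting of its (row, column, entry) triples.

\begin{theorem}\label{thm:latin}
The following problem is in $\NP$ and can be solved in time $n^{O(\log n)}$.
\problem{A Latin square of order $n$.}{Question}{Does it have a Siggers polymorphism?}
\noindent If the Exponential Time Hypothesis (ETH) holds, then it cannot be solved in time $n^{o(\log n)}$, and it is neither in $\cP$ nor $\NP$-complete.
\end{theorem}

The new part is the lower bound. Mayr~\cite{Mayr} proved that systems of term equations over a finite algebra in a congruence modular variety are tractable if the algebra maps homomorphically onto an abelian subalgebra, and $\NP$-complete otherwise. He also showed that this condition can be tested in quasi-polynomial time, and Jamesson~\cite{Jamesson} extended the test to promise equations. Our reduction shows that, under ETH, quasi-polynomial time is necessary already for quasigroups (Corollary~\ref{cor:mayr}). The difficulty again comes from a hidden core: in the `Yes'-instances the core is a known affine quasigroup, which has a coset-generating polymorphism, and the hard part is to embed it.

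Let us state the limits of these results. Theorem~\ref{thm:core} does not settle Zhuk's problem, since $f$ is not a polynomial. Theorem~\ref{thm:latin} restricts the input structures, whereas the question in~\cite{BW} fixes only the identities; so it does not answer that question in its literal form.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:uniform} relates cores to the uniform CSP, and Section~\ref{sec:small} proves Theorem~\ref{thm:core}. Section~\ref{sec:latin} collects facts about Latin squares, which are used in Section~\ref{sec:hard} to prove Theorem~\ref{thm:latin}. Open problems are listed in Section~\ref{sec:open}.

\section{Structures, Cores, Polymorphisms}\label{sec:prelim}

All structures are finite and relational, with non-empty domains and relations of positive arity. Relations are given as lists of tuples, the signature is part of the input, and $N$ denotes the total input length. If $\fB$ has signature $\tau$ and $\sigma\subseteq\tau$, then $\fB_\sigma$ is the reduct of $\fB$ to $\sigma$. We write $[k]$ for $\{1,\dots,k\}$.

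We write $\fA\to\fB$ if there is a homomorphism from $\fA$ to $\fB$, and call the two structures \emph{equivalent} if also $\fB\to\fA$. The set of endomorphisms of $\fB$ is $\End(\fB)$. A structure is a \emph{core} if all its endomorphisms are bijective; by finiteness they are then automorphisms. Every structure retracts onto an induced substructure that is a core, and equivalent cores are isomorphic. So we may speak of \emph{the} core of $\fB$.

A \emph{polymorphism} of $\fB$ is a homomorphism from a finite power of $\fB$ to $\fB$. A \emph{Siggers polymorphism} is a $4$-ary polymorphism $s$ such that
\begin{equation}\label{eq:siggers}
s(a,r,e,a)=s(r,a,r,e)\qquad\text{for all }a,r,e\in B.
\end{equation}
An identity has \emph{height one} if each side contains exactly one function symbol. A set of identities is \emph{non-trivial} if it cannot be satisfied by projections on a two-element set. The polymorphisms of equivalent structures satisfy the same sets of height one identities. Moreover, $\fB$ has a Siggers polymorphism if and only if its polymorphisms satisfy some non-trivial finite set of height one identities~\cite{Siggers,KMM,BOP}.

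\begin{theorem}[Bodirsky {\cite[Theorem 1.1]{BodirskyFPT}}]\label{thm:fpt}
Given structures $\fA$ and $\fK$ of the same signature, where $\fK$ has $d\geq2$ elements and a Siggers polymorphism, one can decide whether $\fA\to\fK$ in deterministic time $\widetilde O(d^{O(d)}N^6)$. The polymorphism is not part of the input.
\end{theorem}

The case $d=1$ is trivial, and we include it when we refer to this theorem. We use ETH through the following consequence~\cite{IPZ}: $3$-colourability of graphs with $m$ vertices cannot be decided in time $2^{o(m)}$.

\section{Cores and the Uniform CSP}\label{sec:uniform}

Computing cores up to isomorphism is exactly what separates Zhuk's problem from its idempotent case. This follows from the usual greedy merging argument.

\begin{proposition}\label{prop:split}
The uniform CSP for Siggers constraints is in $\cP$ if and only if both of the following hold.
\begin{enumerate}
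\item The uniform CSP for templates with an idempotent Siggers polymorphism is in $\cP$.
\item The core of a structure with a Siggers polymorphism can be computed, up to isomorphism, in polynomial time.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s$ is a Siggers polymorphism of a core, then $\gamma\colon x\mapsto s(x,x,x,x)$ is an automorphism, and $\gamma^{-1}\circ s$ is an idempotent Siggers polymorphism. So the two conditions are sufficient.

Conversely, a uniform algorithm gives the first condition at once. For the second, start with $\fK:=\fB$, and identify two elements of $\fK$ whenever the resulting quotient still maps to $\fB$. The uniform algorithm performs these tests. The final structure $\fK$ is equivalent to $\fB$, and every homomorphism $\fK\to\fB$ is injective. Hence every endomorphism of $\fK$ is injective, and $\fK$ is a core.
\end{proof}

Call a structure \emph{$k$-small} if it has a Siggers polymorphism and its core has at most $k$ elements. The next observation shows that the words `up to isomorphism' are essential. It is a parameterized analogue of \cite[Proposition 1.2 and Remark 1.6]{BodirskyFPT}.

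\begin{proposition}\label{prop:locate}
Unless $\mathsf{FPT}=\mathsf{W}[1]$, neither of the following can be done for all $k$-small $\fB$ in time $g(k)N^{O(1)}$ with $g$ computable: finding an induced substructure of $\fB$ isomorphic to its core; finding a homomorphism $\fA\to\fB$ when one exists.
\end{proposition}

\begin{proof}
Consider a graph with vertex classes $V_1,\dots,V_k$, where $k\geq2$. It is $\mathsf{W}[1]$-hard to decide whether it has a clique meeting every class~\cite{FHRV}. Let $\fB$ have the vertices as its domain and, for $i<j$, the relation $E_{ij}\subseteq V_i\times V_j$ of adjacent pairs. Let $\fA$ have domain $[k]$ and $E_{ij}=\{(i,j)\}$. Then $\fA$ is a core, the $4$-ary maximum is a Siggers polymorphism of $\fA$, and $\fB\to\fA$. The homomorphisms $\fA\to\fB$ correspond to the cliques in question. If there is one, then $\fB$ is $k$-small with core $\fA$. So we could decide the clique problem by running either algorithm up to its time bound and checking the output.
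\end{proof}

\section{Computing Small Cores}\label{sec:small}

Throughout this section we may assume $k\geq2$.

\begin{lemma}\label{lem:def}
Let $\fB$ be $k$-small. Let $\fB'$ be a structure on the same domain, each of whose relations is defined by a conjunction of atomic formulas over $\fB$. Then $\fB'$ is $k$-small. In particular, all reducts of $\fB$ are $k$-small.
\end{lemma}

\begin{proof}
Every polymorphism of $\fB$ is a polymorphism of $\fB'$. This applies to a Siggers polymorphism and to a retraction onto the core, whose image has at most $k$ elements.
\end{proof}

We first treat bounded signatures.

\begin{lemma}\label{lem:bounded}
Let $\fB$ be $k$-small with at most $m$ relations, $m\geq1$, all of arity at most $k$. Then the core of $\fB$ can be computed, up to isomorphism, in time $2^{m\,k^{O(k)}}N^{O(1)}$.
\end{lemma}

\begin{proof}
There are at most $k\,2^{mk^k}$ structures in the signature of $\fB$ with domain $[j]$ for some $j\leq k$. By exhaustive search, discard those without a Siggers polymorphism. Using Theorem~\ref{thm:fpt}, discard those to which $\fB$ does not map. Among the remaining structures, output one with the fewest elements that maps to all the others.

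A copy $\fC$ of the core is not discarded. It maps to $\fB$, and therefore to all remaining structures. So the output $\fK$ exists and satisfies $\fB\to\fK\to\fC$ and $|K|\leq|C|$. Thus $\fK\cong\fC$.
\end{proof}

This yields an algorithm for small \emph{sources} over arbitrarily large signatures.

\begin{lemma}\label{lem:source}
Let $\fB$ be $k$-small with any number of relations, all of arity at most $k$. Let $\fK$ be a structure of the same signature with $|K|\leq k$. Then one can decide whether $\fK\to\fB$ in time $2^{k^{O(k)}}N^{O(1)}$.
\end{lemma}

\begin{proof}
For every tuple $u$ that occurs in a relation of $\fK$, introduce a symbol $S_u$. Define $\fK'$ on $K$ and $\fB'$ on $B$ by
\[
S_u^{\fK'}:=\{u\},\qquad S_u^{\fB'}:=\bigcap\{R^{\fB}\mid u\in R^{\fK}\}.
\]
A map $K\to B$ is a homomorphism $\fK\to\fB$ if and only if it is a homomorphism $\fK'\to\fB'$. There are at most $k^{k+1}$ new symbols, and $\fB'$ is $k$-small by Lemma~\ref{lem:def}. Compute its core with Lemma~\ref{lem:bounded}, and try all maps from $K$ to this core.
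\end{proof}

Now let $\fB$ be $k$-small with a signature $\tau$ whose arities are at most $k$, and let $\fC$ be its core. The plan is to find a bounded set of symbols that already controls the endomorphisms of $\fC$. Relative to such a set, the other relations of the core can be determined one at a time.

For $\sigma\subseteq\tau$ we define a $\tau$-structure $\fK^\sigma$, the \emph{candidate for $\sigma$}. Its $\sigma$-reduct is a copy $\fK$ of the core of $\fB_\sigma$. For $R\in\tau\setminus\sigma$, take a copy of the core of $\fB_{\sigma\cup\{R\}}$. If the $\sigma$-reduct of this copy is isomorphic to $\fK$, choose any isomorphism and use it to transport the relation $R$ to $K$. Otherwise, interpret $R$ by the empty relation. By Lemmas~\ref{lem:def} and~\ref{lem:bounded}, a candidate can be computed in time $2^{(|\sigma|+1)k^{O(k)}}N^{O(1)}$.

\begin{lemma}\label{lem:candidate}
Let $\sigma\subseteq\rho\subseteq\tau$. If $\End(\fC_\sigma)=\End(\fC_\rho)$, then $(\fK^\sigma)_\rho$ is equivalent to $\fB_\rho$.
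\end{lemma}

\begin{proof}
Let $e$ be a retraction of $\fC_\sigma$ onto a core, and let $\fD$ be the substructure of $\fC$, in the full signature $\tau$, induced on the image of $e$. Let $\sigma\subseteq\rho'\subseteq\rho$. By assumption $e$ is an endomorphism of $\fC_{\rho'}$. Hence $\fD_{\rho'}$ is equivalent to $\fC_{\rho'}$, and therefore to $\fB_{\rho'}$. Also, $\fD_{\rho'}$ is a core, because its reduct $\fD_\sigma$ is one. So $\fD_{\rho'}$ is the core of $\fB_{\rho'}$.

If $\gamma$ is an automorphism of $\fD_\sigma$, then $\gamma\circ e\in\End(\fC_\sigma)=\End(\fC_\rho)$. Thus $\gamma$ is an automorphism of $\fD_\rho$.

Fix an isomorphism $\varphi\colon\fD_\sigma\to\fK$, and let $R\in\rho\setminus\sigma$. The core of $\fB_{\sigma\cup\{R\}}$ is $\fD_{\sigma\cup\{R\}}$. So the candidate interprets $R$ by $\psi(R^{\fD})$ for some isomorphism $\psi\colon\fD_\sigma\to\fK$. The automorphism $\varphi^{-1}\psi$ of $\fD_\sigma$ preserves $R^{\fD}$, so $\psi(R^{\fD})=\varphi(R^{\fD})$. Hence $\varphi$ is an isomorphism from $\fD_\rho$ to $(\fK^\sigma)_\rho$.
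\end{proof}

We cannot compute $\End(\fC_\sigma)$, since $\fC$ is unknown. But we can test a candidate, and a failed test reveals a bounded number of symbols that make this monoid smaller.

\begin{proposition}\label{prop:arity}
The core of a $k$-small structure whose arities are at most $k$ can be computed, up to isomorphism, in time $2^{2^{O(k^4\log k)}}N^{O(1)}$.
\end{proposition}

\begin{proof}
The algorithm works in rounds and starts with $\sigma:=\emptyset$. In each round it computes a candidate $\fK^\sigma$. For $\sigma\subseteq\rho\subseteq\tau$ consider the following conditions.
\begin{enumerate}
\item[(a)] $(\fK^\sigma)_\rho$ has a Siggers polymorphism.
\item[(b)] $\fB_\rho\to(\fK^\sigma)_\rho$.
\item[(c)] $(\fK^\sigma)_\rho\to\fB_\rho$.
\end{enumerate}
Each condition remains true when $\rho$ is made smaller. Condition (a) is tested by trying all $4$-ary operations on $K$. If (a) holds for $\tau$, then (b) can be tested for every $\rho$ by Theorem~\ref{thm:fpt}. Condition (c) can be tested for every $\rho$ by Lemmas~\ref{lem:def} and~\ref{lem:source}.

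Test (a), (b) and (c) for $\rho=\tau$, in this order. If all three hold, output $\fK^\sigma$. This is correct: $\fK^\sigma$ is equivalent to $\fB$, and it is a core because its $\sigma$-reduct is one.

Otherwise, take the first condition that fails. Starting from $\rho=\tau$, go through the symbols of $\tau\setminus\sigma$ and delete each one from $\rho$ if the condition still fails without it. This gives an inclusion-minimal set $\rho\supseteq\sigma$ for which the condition fails. Start the next round with $\sigma:=\rho$.

We claim that $|\rho\setminus\sigma|\leq k^{k^4}$. In (b) and (c) we may replace $\fB_\rho$ by the equivalent structure $\fC_\rho$. Then each condition says that some member of a certain set of maps respects all symbols of $\rho$. The set consists of the operations $K^4\to K$ satisfying~\eqref{eq:siggers}, of the maps $C\to K$, or of the maps $K\to C$, respectively. It does not depend on $\rho$ and has at most $k^{k^4}$ members. For each member choose a symbol of $\rho$ that it does not respect. The condition already fails for $\sigma$ together with the chosen symbols, so the claim follows from minimality.

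Next, $\End(\fC_\rho)\subsetneq\End(\fC_\sigma)$. Otherwise $(\fK^\sigma)_\rho$ would be equivalent to $\fB_\rho$ by Lemma~\ref{lem:candidate}, and all three conditions would hold for $\rho$.

Since $|\End(\fC_\emptyset)|\leq k^k$, there are at most $k^k$ rounds. Therefore $|\sigma|\leq k^{k^4+k}$ at all times. Each round computes one candidate and performs at most $|\tau|+3$ tests, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
It remains to reduce the arities. Let $R$ be a symbol of arity $r$, and let $t\in R^{\fB}$ be a tuple with $j\leq k$ distinct entries. Write $t=(b_{\pi(1)},\dots,b_{\pi(r)})$, where $b_1,\dots,b_j$ are distinct and $\pi\colon[r]\to[j]$ is surjective. For each pair $(R,\pi)$ obtained in this way, using one $\pi$ per tuple, form the relation
\[
R_\pi:=\{(x_1,\dots,x_j)\in B^j\mid(x_{\pi(1)},\dots,x_{\pi(r)})\in R^{\fB}\}.
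\]
Let $\fB'$ be the structure on $B$ with these relations. It is computable in polynomial time, its arities are at most $k$, and it is $k$-small by Lemma~\ref{lem:def}. For a structure $\fK$ in the signature of $\fB'$, let $\fK^*$ be the structure on $K$ in the original signature in which $R$ consists of all tuples $(x_{\pi(1)},\dots,x_{\pi(r)})$ with $(x_1,\dots,x_j)\in R_\pi^{\fK}$ for some $\pi$.

Let $\fC$ be a core onto which $\fB$ retracts, and let $\fC'$ be the substructure of $\fB'$ induced on $C$. The same map retracts $\fB'$ onto $\fC'$. Every tuple of $\fC$ has at most $k$ distinct entries, so $(\fC')^*=\fC$. It follows that every endomorphism of $\fC'$ is an endomorphism of $\fC$, and is thus bijective. Hence $\fC'$ is the core of $\fB'$. Compute $\fK\cong\fC'$ with Proposition~\ref{prop:arity}, and output $\fK^*\cong\fC$.

Finally, $\fA\to\fB$ holds if and only if $\fA\to\fK^*$, which is decided by Theorem~\ref{thm:fpt}.
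\end{proof}

\begin{corollary}
Given $k$ and a $k$-small structure $\fB$, the following can be decided in time $g(k)N^{O(1)}$ for a computable function $g$: whether the polymorphisms of $\fB$ satisfy a fixed finite set of height one identities; whether the core of $\fB$ has a coset-generating polymorphism, that is, one of the form $xy^{-1}z$ for some group on its domain.
\end{corollary}

\begin{proof}
Compute the core and try all operations of the relevant arities on its domain.
\end{proof}

\section{Latin Squares}\label{sec:latin}

A Latin square is the table of a finite \emph{quasigroup} $(Q,\circ)$: all maps $x\mapsto a\circ x$ and $x\mapsto x\circ a$ are bijective. Their inverses are written $x\mapsto a\backslash x$ and $x\mapsto x/a$. We identify $Q$ with the structure whose only relation is $\{(x,y,x\circ y)\mid x,y\in Q\}$. Its $r$-ary polymorphisms are then the quasigroup homomorphisms $Q^r\to Q$.

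A non-empty subset $S$ that is closed under $\circ$ is a subquasigroup; in particular, the core of $Q$ is one. If $x\notin S$, then $x\circ S$ is disjoint from $S$. So a proper subquasigroup has at most $|Q|/2$ elements. The upper bound in Theorem~\ref{thm:latin} now follows by the familiar enumeration of images of generators~\cite{Miller,Mayr}.

\begin{lemma}\label{lem:upper}
The $4$-ary polymorphisms of a Latin square of order $n$ can be listed in time $n^{O(\log n)}$.
\end{lemma}

\begin{proof}
Adding generators greedily gives a generating set of $Q^4$ with at most $1+4\log_2n$ elements. Try all maps from this set to $Q$, and check in polynomial time whether each extends to a homomorphism.
\end{proof}

A quasigroup satisfies the \emph{quadrangle condition} if, for all elements $a_1,a_2,b_1,b_2$ and $a_1',a_2',b_1',b_2'$, any three of the four equations
\[
a_i\circ b_j=a_i'\circ b_j'\qquad(i,j\in\{1,2\})
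\]
imply the fourth. The condition passes to subquasigroups. It holds whenever $x\circ y=\varphi(x)+\psi(y)$ for maps $\varphi,\psi$ and an abelian group operation $+$ on $Q$.

The next lemma is a special case of known results on Taylor operations that commute with the operations of an algebra~\cite{LaroseZadori,Mayr}. We include a direct proof.

\begin{lemma}\label{lem:quadrangle}
If a Latin square $S$ is a core and has a Siggers polymorphism, then it satisfies the quadrangle condition.
\end{lemma}

\begin{proof}
As in the proof of Proposition~\ref{prop:split}, there is an idempotent Siggers polymorphism $s$. Fix $u\in S$ and put $x+y:=(x/u)\circ(u\backslash y)$. Then $(S,+)$ is a loop, that is, a quasigroup with a neutral element, namely $0:=u\circ u$. We have $x\circ y=(x\circ u)+(u\circ y)$, so it suffices to show that $(S,+)$ is an abelian group.

The map $s$ preserves $\circ$, both divisions and the constant $u$. So it is a surjective loop homomorphism $S^4\to S$. For $i\in[4]$, let $N_i$ be the image of the tuples that are $0$ outside coordinate $i$, and let $N^i$ be the image of the tuples that are $0$ in coordinate $i$. These are subloops, $S=N_i+N^i$, and $N_j\subseteq N^i$ for $j\neq i$. Setting two variables in~\eqref{eq:siggers} to $0$ gives
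\[
s(0,0,e,0)=s(0,0,0,e),\qquad s(0,r,0,0)=s(r,0,0,0)+s(0,0,r,0).
\]
The first equation shows $N_3\subseteq N^3$ and $N_4\subseteq N^4$. The second shows $N_2\subseteq N^2$ and, by division in the subloop $N^1$, also $N_1\subseteq N^1$. Hence $N^i=S$ for all $i$.

Let $a\in N_i$ and $b,c\in S=N^i$. Choose a preimage of $a$ that is $0$ outside coordinate $i$, and preimages of $b$ and $c$ that are $0$ in coordinate $i$. In every coordinate, the preimage of $a$ or that of $b$ is $0$. So these two preimages commute, and the three preimages associate in every order. The same then holds for $a,b,c$. Thus $N_i$ lies in the centre of the loop, which is a subloop and an abelian group. Since $N_1,\dots,N_4$ generate $S$, the centre is all of $S$.
\end{proof}

A quasigroup is \emph{affine} if its domain is an abelian group and $x\circ y=\alpha x+\beta y+c$ for automorphisms $\alpha,\beta$ and an element $c$. It then has the coset-generating polymorphism $x-y+z$ and the Siggers polymorphism $(x_1,x_2,x_3,x_4)\mapsto x_3-x_1+x_4$. We need two standard facts.

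\begin{lemma}\label{lem:affine}
Let $x\circ y=\alpha x+\beta y+c$ be a finite affine quasigroup.
\begin{enumerate}
\item Every subquasigroup is a coset of a subgroup.
\item Every endomorphism has the form $x\mapsto\lambda x+d$, where $\lambda$ is additive, commutes with $\alpha$ and $\beta$, and satisfies $\lambda c=c+(\alpha+\beta-1)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is a subquasigroup, then $\alpha S+\beta S+c=S$. Comparing sizes, the sets $\alpha S+y$ for $y\in\beta S$ are all equal. So $\alpha S$ is invariant under translation by the subgroup $H$ generated by $\beta S-\beta S$. As $|H|\geq|S|$, the set $\alpha S$ is a single coset of $H$. Hence $S$ is a coset too.

Let $h$ be an endomorphism. Put $d:=h(0)$, $\lambda(x):=h(x)-d$ and $F(x):=h(x+c)-h(c)$. Then $F(\alpha x+\beta y)=\alpha\lambda(x)+\beta\lambda(y)$. Setting $y=0$ or $x=0$ gives $F\alpha=\alpha\lambda$ and $F\beta=\beta\lambda$, and so $F$ is additive. Therefore $h$ is an affine map with linear part $F=\lambda$. The last equation of the statement is $h(0\circ0)=d\circ d$.
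\end{proof}

\section{Hardness of Detecting Siggers Polymorphisms of Latin Squares}\label{sec:hard}

We encode $3$-colourability of a graph with $\ell^2$ vertices in a Latin square of order $2^{O(\ell)}$. As is customary for quasi-polynomial lower bounds, the vertices are split into $\ell$ blocks of size $\ell$. The colouring of each block will be recorded by the image of one element of a core. For this we need an affine core of order $2^{O(\ell)}$ in which $\ell$ elements can be mapped independently. We obtain it from a classical indecomposable Kronecker module.

\paragraph{An affine core.}
Let $V$ and $W$ be the spaces of polynomials in $\F_3[t]$ of degree less than $\ell$ and at most $\ell$, respectively. On $M:=V\times W$ define
\[
(v,w)\circ(v',w'):=(-v-v',\;-w-w'+v-tv'+1).
\]
This is an affine quasigroup with $\alpha(v,w)=(-v,-w+v)$, $\beta(v,w)=(-v,-w-tv)$ and $c=(0,1)$.

\begin{lemma}\label{lem:M}
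$M$ is a core.
\end{lemma}

\begin{proof}
Let $x\mapsto\lambda x+d$ be an endomorphism as in Lemma~\ref{lem:affine}. Then $\lambda$ commutes with the maps $\alpha+1\colon(v,w)\mapsto(0,v)$ and $-(\beta+1)\colon(v,w)\mapsto(0,tv)$. For $0\leq i<\ell$, let $v_i\in V$ be the first component of $\lambda(t^i,0)$. We obtain
\[
\lambda(0,t^i)=(0,v_i),\qquad\lambda(0,t^{i+1})=(0,tv_i).
\]
Hence $v_i=t^iv_0$. Since $v_{\ell-1}$ has degree less than $\ell$, the polynomial $v_0$ is a constant $\mu\in\F_3$. So $\lambda$ is multiplication by $\mu$ both on $\{0\}\times W$ and on the quotient by this subspace. Write $d=(d_1,d_2)$. The equation $\lambda c=c+(\alpha+\beta-1)d$ reads $\mu=1+(1-t)d_1$. Substituting $t=1$ gives $\mu=1$. Thus $\lambda$ is bijective.
\end{proof}

\paragraph{The Latin square of a graph.}
Let $\Gamma$ be a graph with vertex set $[\ell]\times[\ell]$. Let $Y:=\F_3^\ell$ with $y\circ y':=-y-y'$, and let $P:=M\times Y$ be the direct product, which is again affine. Call the elements $m_i:=(t^{i-1},0)\in M$, for $i\in[\ell]$, \emph{marked}. Define $\theta\colon P\times P\to\F_2$ by
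\[
\theta\big((m_i,y),(m_j,y')\big):=1\quad\text{if $\Gamma$ has an edge $\{(i,a),(j,b)\}$ with $y_a=y'_b$,}
\]
where $i=j$ is allowed, and by $\theta:=0$ in all other cases. On $Q_\Gamma:=P\times\F_2$ put
\[
(p,z)\circ(p',z'):=\big(p\circ p',\;z+z'+\theta(p,p')\big).
\]
This is a quasigroup of order $2\cdot3^{3\ell+1}$, and its table can be computed in time $2^{O(\ell)}$.

\begin{proposition}\label{prop:reduction}
If $\Gamma$ is $3$-colourable, then the core of $Q_\Gamma$ is isomorphic to $M$. If $Q_\Gamma$ has a Siggers polymorphism, then $\Gamma$ is $3$-colourable.
\end{proposition}

\begin{proof}
A \emph{section} is a homomorphism $\iota\colon M\to P$ of the form $\iota(m)=(m,\psi(m))$. It assigns the colour $\psi(m_i)_a\in\F_3$ to the vertex $(i,a)$. By the definition of $\theta$, this colouring is proper if and only if the function
\[
\theta_\iota(m,m'):=\theta(\iota(m),\iota(m'))
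\]
vanishes on $M\times M$. Note that $\theta_\iota(m,m')=0$ unless both $m$ and $m'$ are marked.

Suppose first that $\chi\colon[\ell]\times[\ell]\to\F_3$ is a proper colouring. Let $\psi\colon M\to Y$ be the linear map that vanishes on $\{0\}\times W$ and sends $m_i$ to $(\chi(i,1),\dots,\chi(i,\ell))$. It is a quasigroup homomorphism, because the first component of $(v,w)\circ(v',w')$ is $-v-v'$. The corresponding section satisfies $\theta_\iota=0$, so $m\mapsto(\iota(m),0)$ is a homomorphism $M\to Q_\Gamma$. The projection is a homomorphism $Q_\Gamma\to M$. By Lemma~\ref{lem:M}, $M$ is the core of $Q_\Gamma$.

Now suppose that $Q_\Gamma$ has a Siggers polymorphism. Let $S\subseteq Q_\Gamma$ be a core onto which it retracts. By Lemma~\ref{lem:quadrangle}, $S$ satisfies the quadrangle condition. Let $P'$ be the projection of $S$ to $P$, and let $h\colon Q_\Gamma\to P'$ be the retraction followed by this projection.

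\emph{Step 1: $P'$ contains the image of a section.}
We average $h$ over the two-element fibres. Since $1/2=-1$ in $\F_3$, we put
\[
g(p):=-h(p,0)-h(p,1).
\]
By Lemma~\ref{lem:affine}, $P'$ is a coset, so $g(p)\in P'$. Write the operation of $P$ as $\bar\alpha p+\bar\beta p'+\bar c$. For all $z,z'\in\F_2$ we have
\[
h\big(p\circ p',z+z'+\theta(p,p')\big)=\bar\alpha h(p,z)+\bar\beta h(p',z')+\bar c.
\]
Sum over the four pairs $(z,z')$, and use $2=-1$ and $4=1$ in $\F_3$. This gives $g(p\circ p')=\bar\alpha g(p)+\bar\beta g(p')+\bar c$, so $g\colon P\to P'$ is a homomorphism. Hence $m\mapsto g(m,0)$ is a homomorphism $M\to P'$. Its $M$-component $\gamma$ is an automorphism of $M$ by Lemma~\ref{lem:M}. So $\iota(m):=g(\gamma^{-1}(m),0)$ is a section with $\iota(M)\subseteq P'$.

\emph{Step 2: the subquasigroup $T:=\iota(M)\times\F_2$ satisfies the quadrangle condition.}
Identify $T$ with $M\times\F_2$, with the operation
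\[
(m,z)\circ(m',z')=\big(m\circ m',z+z'+\theta_\iota(m,m')\big).
\]
By Step~1, $S\cap T$ is a subquasigroup of $T$ that projects onto $M$. If $S\cap T=T$, then $T$ inherits the condition from $S$. Otherwise $|S\cap T|\leq|T|/2=|M|$, so $S\cap T$ is the graph of a function $\zeta\colon M\to\F_2$. Closure under $\circ$ means that $\zeta(m\circ m')=\zeta(m)+\zeta(m')+\theta_\iota(m,m')$. Then $(m,z)\mapsto(m,z+\zeta(m))$ is an isomorphism from $T$ to the direct product of $M$ and $(\F_2,+)$. This product is affine, and so it satisfies the condition.

\emph{Step 3: $\theta_\iota$ vanishes.}
Let $i,j\in[\ell]$. In $M$ put $a_1=b_1:=(0,0)$, $a_2:=m_i$ and $b_2:=m_j$, and for $r\in\{1,2\}$ put
\[
a_r':=a_r+(0,1),\qquad b_r':=b_r-(0,1).
\]
Then $a_r\circ b_s=a_r'\circ b_s'$ holds in $M$ for all $r,s\in\{1,2\}$. Of these eight elements only $a_2$ and $b_2$ are marked. Lift all eight to $T$ with last coordinate $0$. For $(r,s)\neq(2,2)$, both lifted products have last coordinate $0$, so these three equations hold in $T$. By Step~2 the fourth holds as well. Its last coordinate says that $\theta_\iota(m_i,m_j)=\theta_\iota(a_2',b_2')=0$.

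Thus $\theta_\iota=0$, and $\iota$ defines a proper $3$-colouring of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latin}]
The table of a Siggers polymorphism is a certificate of polynomial size, and Lemma~\ref{lem:upper} gives the time bound.

Given a graph with $m$ vertices, let $\ell:=\lceil\sqrt m\rceil$ and add isolated vertices to obtain a graph $\Gamma$ on $[\ell]\times[\ell]$. The affine quasigroup $M$ has a Siggers polymorphism. So by Proposition~\ref{prop:reduction}, $Q_\Gamma$ has one if and only if $\Gamma$ is $3$-colourable. The order of $Q_\Gamma$ is $n=2^{\Theta(\ell)}$. An algorithm running in time $n^{o(\log n)}$ would therefore decide $3$-colourability in time $2^{o(\ell^2)}=2^{o(m)}$, contradicting ETH. In particular, the problem is not in $\cP$. If it were $\NP$-hard, then the upper bound would put $3$-colourability in time $2^{O(\log^2m)}$, again contradicting ETH.
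\end{proof}

The reduction leaves a wide gap between its two cases, so it also applies to the promise metaproblems of~\cite{BW}.

\begin{corollary}\label{cor:promise}
Let $\Sigma_1$ and $\Sigma_2$ be finite sets of height one identities such that $\Sigma_1$ implies $\Sigma_2$ and $\Sigma_2$ is non-trivial. Suppose that $\Sigma_1$ is satisfied in the clone generated by $x-y+z$ on $\F_3$. Then Latin squares of order $n$ whose polymorphisms satisfy $\Sigma_1$ can be distinguished from those whose polymorphisms do not satisfy $\Sigma_2$ in time $n^{O(\log n)}$, but under ETH not in time $n^{o(\log n)}$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:upper} works for every fixed arity, which gives the upper bound. If $\Gamma$ is $3$-colourable, then $Q_\Gamma$ is equivalent to $M$, which has the polymorphism $x-y+z$ of an $\F_3$-vector space. So $\Sigma_1$ is satisfied. Otherwise $Q_\Gamma$ has no Siggers polymorphism, and $\Sigma_2$ is not satisfied.
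\end{proof}

\begin{corollary}\label{cor:mayr}
Under ETH, no algorithm decides in time $n^{o(\log n)}$ whether a quasigroup $(Q,\circ,/,\backslash)$ of order $n$ has a homomorphism onto an abelian subalgebra. In particular, Mayr's tractability criterion cannot be tested in polynomial time for finite Maltsev algebras.
\end{corollary}

\begin{proof}
Quasigroups have a Maltsev term. If $\Gamma$ is $3$-colourable, then $Q_\Gamma$ retracts onto a copy of $M$, which is affine and hence abelian. Conversely, in an abelian Maltsev algebra the Maltsev term is $x-y+z$ for an abelian group and commutes with all operations. So a homomorphism of $Q_\Gamma$ onto an abelian subalgebra yields a Siggers polymorphism, and $\Gamma$ is $3$-colourable.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have studied templates whose core is hidden. When tractability is promised, a small core can be identified in fixed-parameter time, although it cannot be located in that time unless $\mathsf{FPT}=\mathsf{W}[1]$. When tractability has to be decided, the search for the core can cost $n^{\Theta(\log n)}$; under ETH this is what happens for Latin squares.

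The following questions remain.
\begin{itemize}
\item Can the core of a structure with a Siggers polymorphism be computed up to isomorphism in polynomial time? By Proposition~\ref{prop:split}, this is necessary for a positive answer to Zhuk's problem.
\item Our function $f$ is doubly exponential in a polynomial of $k$. Can it be reduced to $k^{O(k)}$, matching Theorem~\ref{thm:fpt}?
\item Does Theorem~\ref{thm:core} hold if the bound $k$ is not given to the algorithm?
\item Is there a multisorted version of Theorem~\ref{thm:core} in which $k$ bounds each sort of the core, while the number of sorts is unbounded?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BOP} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.}, 223:363--398, 2018.

\bibitem{BodirskyFPT} M.~Bodirsky. Taylor CSPs are FPT when parameterized by domain size. arXiv:2612.43838, 2026.

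\bibitem{BW} M.~Bodirsky and A.~Wei\ss. The complexity of finding coset-generating polymorphisms and the promise metaproblem. arXiv:2602.00778, 2026.

\bibitem{Bulatov} A.~A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, pages 319--330, 2017.

\bibitem{ChenLarose} H.~Chen and B.~Larose. Asking the metaquestions in constraint tractability. \emph{ACM Trans. Comput. Theory}, 9(3), 2017.

\bibitem{FHRV} M.~R.~Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoret. Comput. Sci.}, 410(1):53--61, 2009.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63(4):512--530, 2001.

\bibitem{Jamesson} N.~Jamesson. Promise systems of equations over magmas with identity and over algebras in congruence modular varieties. arXiv:2609.03469, 2026.

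\bibitem{KMM} K.~Kearnes, P.~Markovi\'c, and R.~McKenzie. Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties. \emph{Algebra Universalis}, 72:91--100, 2014.

\bibitem{LaroseZadori} B.~Larose and L.~Z\'adori. Taylor terms, constraint satisfaction and the complexity of polynomial equations over finite algebras. \emph{Internat. J. Algebra Comput.}, 16(3):563--581, 2006.

\bibitem{Mayr} P.~Mayr. On the complexity dichotomy for the satisfiability of systems of term equations over finite algebras. In \emph{MFCS}, 2023.

\bibitem{Miller} G.~L.~Miller. On the $n^{\log n}$ isomorphism technique. In \emph{STOC}, pages 51--58, 1978.

\bibitem{Siggers} M.~H.~Siggers. A strong Mal'cev condition for locally finite varieties omitting the unary type. \emph{Algebra Universalis}, 64:15--20, 2010.

\bibitem{Zhuk20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}, 67(5):30:1--30:78, 2020.

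\bibitem{Zhuk26} D.~Zhuk. Universal algorithms for the Constraint Satisfaction Problem. arXiv:2612.39321, 2026.

\end{thebibliography}

\end{document}
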